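\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xn}{x_{\mathrm{num}}}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A numerical criterion for rational singularities of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

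\begin{abstract}
Call an order over a surface singularity rational if its resolution is Morita equivalent to an order with no higher cohomology. We determine all rational orders by a finite test on the resolution graph. It follows that log terminal orders are rational, and that the order without cohomology can be chosen terminal. This strengthens K.~Chan's theorem that log terminal orders are numerically rational. We also find which log canonical orders are rational and which are numerically rational, and we show that the direct analogue of Artin's criterion is false for orders.
\end{abstract}

\maketitle

\section{Introduction}

A normal surface singularity is rational when the structure sheaf of a resolution has no higher cohomology. Log terminal singularities are rational, and rationality can be read off from the resolution graph by the criteria of Artin \cite{Art66} and Laufer \cite{Lau72}. The minimal model program of D.~Chan and Ingalls \cite{CI05} provides resolutions and log terminal singularities for orders over surfaces. In this paper we extend both classical facts to that setting.

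The closest earlier work is that of K.~Chan \cite{Cha09}. The order $\tilde A$ in a resolution $(\sigma,\tilde A)$ of an order $A$ is determined only up to Morita equivalence, and he observed that the vanishing of $R^1\sigma_*\tilde A$ depends on the representative. He therefore replaced vanishing by \emph{numerical rationality}, the condition that $\chi(\tilde A\otimes\OO_C)>0$ for every exceptional divisor $C>0$. He proved that log terminal orders satisfy it (\cite{Cha09}, Theorem 3.1). In Section \ref{s-rat} we return to the cohomological condition, and call $A$ \emph{rational} if it holds for some order Morita equivalent to $\tilde A$.

Our main result, Theorem \ref{main} in Section \ref{s-crit}, decides which normal orders are rational. The centre must be a rational singularity. If the Brauer class is trivial, nothing more is needed. Otherwise the class must ramify along exactly two branches, and an explicit function $\Psi$ of the resolution graph must be positive at a single vector, which is found by a version of Laufer's algorithm. These conditions are also sufficient. The function $\Psi$ is only piecewise quadratic. Example \ref{ex-artin} shows that the quadratic function given by the adjunction formula cannot take its place, even for maximal orders and even when fractional divisors are allowed. The difficult implication is necessity, since every order in a Morita class has to be excluded. It rests on a sharp lower bound for a higher direct image, Proposition \ref{bound}.

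In Section \ref{s-lt} we apply the criterion. A log canonical order is rational exactly when its centre is rational and its Brauer class has at most two branches (Theorem \ref{lc}). For a log terminal order $A$ and any resolution $(\sigma,\tilde A)$, we find a normal order $B$, with the same Brauer class and ramification data, and a resolution $(\sigma,\tilde B)$ such that
\[ \mathbf R\sigma_*\tilde B=B,\qquad \mathbf R\sigma_*\omega_{\tilde B}=\omega_B \]
(Theorem \ref{lt}). This contains K.~Chan's theorem. One cannot always take $B=A$ (Example \ref{ex-skew}).

We use the adjunction formula of Artin and de Jong as proved in \cite{Cha09}. The study of ramification on the resolution graph goes back to Artin \cite{Art87}. Rationality turns out to be equivalent to the existence of a tilting bundle, by a construction of Van den Bergh \cite{VdB04}. For canonical orders other than those of type $DL_n$, tilting bundles were constructed by D.~Chan \cite{Cha07}.

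\subsection{Definitions}

The field $k$ is algebraically closed of characteristic zero. The problem is local, so we fix a two-dimensional complete local normal $k$-algebra $(R,\mm)$ with residue field $k$, and put $Z=\Spec R$. On a projective birational model of $Z$ the functor $H^1$ is right exact on coherent sheaves. We often use the \emph{negativity lemma}: a nef exceptional $\mathbb Q$-divisor is $\le0$, and if it is nonzero then it involves every exceptional curve.

An order is \emph{normal} if it is reflexive, hereditary with principal radical at every curve, and maximal at every exceptional curve. Throughout, $A$ is a normal order on $Z$ and $\alpha\in\operatorname{Br}k(Z)$ is its class. Other orders are normal only when we say so. A normal order $\cA$ on a surface $X$ determines a cyclic cover of each curve $D$, whose degree $e_D$ is the ramification index. The cover is connected exactly when $\cA_D$ is maximal, and then $e_D$ is the order of the residue of the Brauer class at $D$. We put $K_\cA=K_X+\sum(1-1/e_D)D$.

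A \emph{resolution} of $A$ is a resolution $\sigma:X\to Z$ together with a terminal order $\tilde A$ which agrees with $A$ off the exceptional locus. It is \emph{minimal} if $K_{\tilde A}$ is nef. Write $K_{\tilde A}\equiv\sum a_EE$ numerically, with $E$ running over the exceptional curves. Then $A$ is \emph{log terminal} if $a_Ee_E>-1$ on all resolutions, and \emph{log canonical} if $a_Ee_E\ge-1$ on all resolutions.

For an ideal $I$ of a ring $S$, let $\mathsf H_n(S,I)\subset M_n(S)$ consist of the matrices whose entries below the diagonal lie in $I$. We use the following known results.

\begin{enumerate}
\item[(F1)] (\cite{CI05}; \cite{CHI09}, \S2.) The completion of a terminal order at a closed point is a full matrix algebra over $\mathsf H_n(S,\xi S)$. Here $S$ is generated over $k[[u,v]]$ by $\xi,\eta$ with $\xi^e=u$, $\eta^e=v$ and $\eta\xi=\zeta\xi\eta$, where $\zeta$ is a primitive $e$-th root of unity and $e,n\ge1$. The indices of $u=0$ and $v=0$ are $ne$ and $e$, and both covers have ramification index $e$ over the point. Reflexive modules over a terminal order are locally projective.
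\item[(F2)] (Same references.) Resolutions exist. Blowing up a closed point of a resolution gives a resolution, and in the notation of (F1) the new curve has index $e$. An exceptional curve $E$ with $K_{\tilde A}E<0$ is a $(-1)$-curve, and contracting it gives a resolution.
\item[(F3)] (\cite{COP02}, \S1 and Theorem 2.1.) A class in $\operatorname{Br}k(Z)$ which is unramified along all curves of a resolution of $Z$ is zero. The index of any class equals its order.
\item[(F4)] (\cite{Art66}, \cite{Lip69}.) On a resolution of a rational singularity, the exceptional locus is a normal crossing tree of smooth rational curves. Nef line bundles are globally generated and have $H^1=0$. Any set of exceptional curves can be contracted to rational singularities on a normal surface projective over $Z$.
\item[(F5)] (\cite{CI05}, Proposition 3.15; \cite{CHI09}.) A log terminal order has a log terminal, hence rational, centre. It has only finitely many indecomposable reflexive modules.
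\end{enumerate}

A reflexive order is determined by its completions at the generic points of curves, and finitely many of these may be changed at will.

\section{Rationality}\label{s-rat}

An order $\cB$ on a resolution $\sigma:X\to Z$ is \emph{acyclic} if $H^1(X,\cB)=0$. It is \emph{strongly acyclic} if in addition $B=H^0(X,\cB)$ is reflexive. If $\cB$ is locally free and strongly acyclic, then $B$ is Cohen--Macaulay, and Grothendieck duality gives $\mathbf R\sigma_*\omega_\cB=\omega_B$, where $\omega_\cB=\mathcal Hom(\cB,\omega_X)$. By an order Morita equivalent to $\tilde A$ we mean $\sEnd_{\tilde A}P$ for a local progenerator $P$.

\begin{definition}
The order $A$ is \emph{rational} if, for some resolution $(\sigma,\tilde A)$, there is an acyclic order Morita equivalent to $\tilde A$.
\end{definition}

It is not enough to vary $\tilde A$ among the resolutions of $A$ itself.

\begin{example}\label{ex-skew}
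Let $\mu_3$ act on $k[[u,v]]$ by scalars, let $R$ be the invariant ring, and let $A=k[[u,v]]*\mu_3=\End_Rk[[u,v]]$. This is a log terminal maximal order. Suppose it had an acyclic resolution. Pushing forward to the minimal resolution of $Z$ and taking the reflexive hull, we obtain an acyclic order $\sEnd V$ with $V$ a vector bundle. Its restriction to the exceptional curve $E$ has no $H^1$, so $V|_E$ is a sum of copies of $\OO(a)$ and $\OO(a+1)$ for some $a$. The conormal bundle is $\OO(3)$, so this splitting lifts to all infinitesimal neighbourhoods of $E$, and hence to $V$. Then $A$ has at most two simple modules, whereas it has three.
\end{example}

The next lemma is a variant of \cite{CI05}, Corollary 2.13.

\begin{lemma}\label{morita}
Let $\cA$ be a terminal order and $\cB$ a reflexive order with the same Brauer class. Suppose that for every curve $D$ the order $\cB_D$ is hereditary, with as many simple modules as $\cA_D$. Then $\cB$ is Morita equivalent to $\cA$.
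\end{lemma}

\begin{proof}
Fix an invertible bimodule $W$ between the generic fibres, and a coherent $(\cB,\cA)$-lattice in $W$. The lattice is invertible at each curve where both orders are maximal. At the remaining curves, the two completed orders are stabilisers of lattice chains of the same period (\cite{Rei75}, \S39), and the maps from one chain to the other form an invertible bimodule. Modifying the lattice accordingly, we obtain a reflexive module $P$ with $\cB=\sEnd_\cA P$ which is a generator in codimension one. It is locally projective by (F1). The $n$ indecomposable projective modules over $\mathsf H_n(S,\xi S)$ remain indecomposable and pairwise non-isomorphic at the generic point of $u=0$. Hence they all occur in the completion of $P$, and $P$ is a generator everywhere.
\end{proof}

Call a resolution $X\to Z$ a \emph{resolution of $\alpha$} if the maximal orders of class $\alpha$ on $X$ are terminal. By (F1), the centre of any resolution of $A$ is one. We say that $\alpha$ is \emph{rational} if some resolution of $\alpha$ carries an acyclic maximal order of class $\alpha$.

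\begin{proposition}\label{indep}
\begin{enumerate}
\item If a resolution $\tilde A$ of $A$ has a nonzero locally projective module $P$ with $\Ext^1(P,P)=0$, then $\alpha$ is rational. This applies in particular when $A$ is rational.
\item If $\alpha$ is rational, then every resolution of $\alpha$ carries an acyclic maximal order of class $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The order $\sEnd_{\tilde A}P$ is acyclic and is maximal at the exceptional curves. Embed it in a maximal order. The support of the quotient is finite over $Z$, hence affine, so the maximal order is acyclic too.

(2) It suffices to treat the blowup $\beta:X'\to X$ of a point $p$ on a resolution of $\alpha$. If $\cB'$ is acyclic on $X'$, then $\beta_*\cB'$ is acyclic by the Leray sequence, and hence so is its reflexive hull.

Conversely, let $\cB$ be a maximal order on $X$, and describe its completion at $p$ by (F1). On the blowup of $\Spec k[[u,v]]$, let $S'$ be the order generated by $\xi,\xi^{-1}\eta$ on one chart and by $\eta,\eta^{-1}\xi$ on the other. Let $I$ be the ideal generated by $1$ and by $\eta^{-1}\xi$ respectively. At the generic point of the new curve, $S'$ is local with principal radical $\xi S'$, so $\mathsf H_n(S',I)$ is maximal there. Away from that curve it agrees with $\mathsf H_n(S,\xi S)$. It therefore determines a maximal order $\cB'$ on $X'$.

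As modules over the centre, $S'$ and $I$ are spanned by the same monomials as when $\xi$ and $\eta$ commute. Thus they have the cohomology of the structure sheaf, and of the ideal of the strict transform of $\xi=0$, on the blowup of $\Spec k[[\xi,\eta]]$. This is $S$, respectively $\xi S$, in degree zero. So $\mathbf R\beta_*\cB'=\cB$.
\end{proof}

We now turn to Euler characteristics. Let $\cA$ be a terminal order of degree $n$ on a resolution of $Z$. An effective exceptional $\mathbb Q$-divisor is \emph{admissible} if it has the form $C=\sum x_EE/e_E$ with $x_E\in\mathbb N$. Let $\cA(-C)$ be the reflexive ideal which at each $E$ is the $x_E$-th power of the radical. By (F1) it is generated, in each completion, by a regular normal element. Put
\[ Q(C)=-(K_\cA+C)C. \]

\begin{lemma}\label{adj}
If the exceptional curves are smooth, then $\chi(\cA/\cA(-C))=\frac{n^2}2Q(C)$ for every admissible $C$.
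\end{lemma}

\begin{proof}
For integral $C$ this is \cite{Cha09}, Theorem 4.1, and for $C=E/e_E$ it is \cite{Cha09}, Proposition 4.4. Fix $E$, write $e=e_E$, and put $L_C=\cA(-C)/\cA(-C-E/e)$. These sheaves are invertible bimodules over the algebra $L_0$, which has rank $n^2/e$ on $E$, and $L_C\otimes_{L_0}L_{C'}=L_{C+C'}$. By \cite{Cha09}, Lemma 4.5, the function $\chi(L_C)-\chi(L_0)$ is additive in $C$. It equals $-n^2CE/e$ for integral $C$, and hence for all $C$. So $\chi(L_C)=\frac{n^2}2\bigl(Q(C+E/e)-Q(C)\bigr)$, and the lemma follows by induction.
\end{proof}

By \cite{Cha09}, Theorem 4.1, numerical rationality says that $Q(C)>0$ for all integral $C>0$. It holds whenever some terminal order with the ramification data of $\tilde A$ is acyclic, since a nonzero quotient ring of such an order has $h^0>0$ and $h^1=0$. We shall need positivity for admissible divisors. The same argument settles the log canonical case.

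\begin{proposition}\label{numerical}
Let $A$ be log canonical.
\begin{enumerate}
\item If $A$ is log terminal, then $Q(C)>0$ for every admissible $C>0$ on every resolution.
\item The order $A$ fails to be numerically rational if and only if its minimal resolution has exceptional curves and all of them have $e_E=1$ and $a_E=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta$ be the blowup of a point, with exceptional curve $G$, and let $e'=ne$ in the notation of (F1). The new canonical divisor is $\beta^*K_{\tilde A}+G/e'$. An admissible divisor on the blowup has the form $\beta^*C+mG$ with $C$ admissible and $m\in\frac1{e'}\mathbb Z$. As in \cite{Cha09}, Proposition 2.3,
\[ Q(\beta^*C+mG)=Q(C)+m(m+1/e'). \]
The last term is nonnegative, and it is positive when $C=0$ and $m>0$. So we may work on the minimal resolution.

There $K=K_{\tilde A}\equiv-\Theta$ is nef, and the coefficient of $E$ in $\Theta$ lies in $[0,1/e_E]$. For admissible $C>0$ we can thus write $C-\Theta=P-N$, where $P\ge0$ is supported in $C$, and $N\ge0$ is the part of $\Theta$ on the other curves. Then
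\[ Q(C)=-(P-N)C=-P^2+PN+PK+NC, \]
and all four terms are nonnegative. Suppose they vanish. Then $P=0$, so $\Theta\ne0$, and $\Theta$ involves every exceptional curve. The exceptional locus is connected, so $NC=0$ forces $N=0$. Hence $Q(C)\le0$ if and only if $C=\Theta$. A nonzero $\Theta$ is admissible only if all $a_Ee_E=-1$, and it is integral exactly in the case described in (2).
\end{proof}

\section{The numerical criterion}\label{s-crit}

A \emph{branch} of $\alpha$ is a curve on $Z$ along which $\alpha$ ramifies. A resolution $X$ of $\alpha$ is \emph{good} if it has exceptional curves and these, together with the ramification curves of $\alpha$, have simple normal crossings. In this section, indices, the canonical divisor $K$ and the function $Q$ refer to a maximal order of class $\alpha$.

\begin{lemma}\label{chain}
Suppose that $Z$ is a rational singularity and that $X$ is good. Then one of the following holds.
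\begin{enumerate}
\item[(a)] $\alpha=0$.
\item[(b)] The class $\alpha$ has two branches. Its ramification curves on $X$ form a chain $E_0,\dots,E_{s+1}$, of which exactly $E_1,\dots,E_s$ are exceptional, with $s\ge1$. They all have index $e$, the order of $\alpha$.
\item[(c)] The class $\alpha$ has at least three branches, and $Q(C)\le0$ for some admissible $C>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ramification curves form a forest. Each carries a connected cyclic cover, branched exactly where the curve meets its neighbours. A non-exceptional curve is the spectrum of a power series ring, so its cover is totally ramified and it is a leaf. An exceptional curve is a $\mathbb P^1$, so it has at least two neighbours.

Suppose that $E$ has three or more neighbours $D$. Then the forest has at least three leaves. The cover of $E$ has positive genus, because the quotient of $\mathbb P^1$ by a cyclic group has only two branch points. The Riemann--Hurwitz formula gives
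\[ (K+E/e_E)E=-2+\sum_D(1-1/e_D)\ge0, \]
so (c) holds with $C=E/e_E$.

Otherwise each component of the forest is a chain joining two branches. All the covers are then totally ramified at their branch points, so the index is constant along each chain by (F1). If there is at most one chain, (F3) gives (a) or (b). If there are more, choose a shortest path $E,F_1,\dots,F_m,E'$ of exceptional curves joining two different chains, and put $C=E/e_E+\sum F_j+E'/e_{E'}$. The $F_j$ are unramified, and adjunction gives $(K+C)F_j\ge0$. It also gives $(K+C)E=1-2/e_E\ge0$, and likewise for $E'$. So (c) holds.
\end{proof}

Assume that we are in case (b). Put $b_i=-E_i^2$ for $1\le i\le s$, so that
\begin{equation}\label{KE} KE_i=(b_i-2)/e. \end{equation}
Let $T$ be the union of the unramified exceptional curves. Each connected component of $T$ meets the chain in one point. Let $T_i$ be the union of the components which meet $E_i$. For $q\in\mathbb N$, let $C_{i,q}$ be the least effective divisor on $T_i$ such that $(qE_i+C_{i,q})F\le0$ for all curves $F\subset T_i$. It is computed in the same way as the modified numerical cycles of \cite{Cha09}, \S3.1. Define
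\[ c_i(q)=E_iC_{i,q},\qquad \gamma_i(m)=\sum_{a=0}^{e-1}c_i\Bigl(\Bigl\lfloor\frac{m+a}e\Bigr\rfloor\Bigr). \]
Thus $\gamma_i(qe+r)=(e-r)c_i(q)+rc_i(q+1)$ for $0\le r\le e$. For $x\in\mathbb N^s$, put
\begin{equation}\label{psi}
\Psi(x)=\chi\bigl(\OO_{x_1E_1+\dots+x_sE_s}\bigr)-\sum_{i=1}^s\ \sum_{m=0}^{x_i-1}\gamma_i(m).
\end{equation}
Let $\eps_i$ be the standard basis vectors, and set $x_0=x_{s+1}=0$. Then
\begin{equation}\label{step}
\Psi(x+\eps_i)=\Psi(x)+1+d_i(x),\quad\text{where}\quad d_i(x)=b_ix_i-\gamma_i(x_i)-x_{i-1}-x_{i+1}.
\end{equation}

\begin{lemma}\label{laufer}
We have $d_i(x+x')\ge d_i(x)+d_i(x')$. There is a least nonzero vector $\xn$ at which all the $d_i$ are nonnegative, and its entries are positive. It is reached from $\eps_1$ by repeatedly replacing $x$ with $x+\eps_i$ for any $i$ such that $d_i(x)<0$.
\end{lemma}

\begin{proof}
The function $c_i$ is subadditive, by the minimality of $C_{i,q}$. If $a'$ is the remainder of $m+a$ modulo $e$, then $\lfloor\frac{m+m'+a}e\rfloor=\lfloor\frac{m+a}e\rfloor+\lfloor\frac{m'+a'}e\rfloor$. So $\gamma_i$ is subadditive, which gives the first claim.

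Choose an exceptional divisor $W>0$ with $-W$ nef, and let $w_i$ be the coefficient of $E_i$. The part of $W$ on $T_i$ is at least $C_{i,w_i}$, so $d_i(ew)\ge-eWE_i\ge0$. Thus there are nonzero vectors $x'$ with all $d_i(x')\ge0$. Every such vector has positive entries, since $x_i'=0$ would force $x'_{i\pm1}=0$. If $x\le x'$ and $x_i=x_i'$, then $d_i(x)\ge d_i(x')\ge0$. So the procedure stays below every such $x'$, and it stops at the least one.
\end{proof}

A \emph{tilting bundle} over $\tilde A$ is a coherent locally projective module which generates the derived category and has no higher self-extensions.

\begin{theorem}\label{main}
For a normal order $A$ on $Z$ with Brauer class $\alpha$, the following are equivalent.
\begin{enumerate}
\item $A$ is rational.
\item Every resolution of $A$ is Morita equivalent to a strongly acyclic order.
\item Some resolution of $A$, or equivalently every one, has a tilting bundle.
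\item $Z$ is a rational singularity, and either $\alpha=0$, or $\alpha$ has two branches and $\Psi(x)>0$ for all $x\ne0$.
\item $Z$ is a rational singularity, and either $\alpha=0$, or $\alpha$ has two branches and $\Psi(\xn)>0$.
\end{enumerate}
Conditions (4) and (5) may be tested on any one good resolution of $\alpha$.
\end{theorem}

Before giving the proof we show how the theorem is used.

\begin{example}
Let $R=k[[u,v]]$, and let $\alpha$ be the symbol $\bigl((v-u^m)/(v+u^m),u\bigr)$ of degree $e\ge2$. Its branches are $v=\pm u^m$. After $m$ blowups we have $s=1$ and $b_1=1$, and $T$ is a chain of $(-2)$-curves. Hence $\gamma_1(1)\le1$ and $\xn=\eps_1$. Since $\Psi(\eps_1)=1$, the normal orders of class $\alpha$ are rational. They are not log canonical once $2m(1-1/e)>m+1$.

On the other hand, the symbol $(u,v(u+v))$ of degree $3$ has three branches, so a maximal order in it is not rational. It is resolved by one blowup, with $e_E=3$ and $a_E=-1/3$. So it is log canonical, and it is numerically rational by Proposition \ref{numerical}.
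\end{example}

The last order is excluded by an admissible divisor. One might hope that rationality is equivalent to the positivity of $\chi(\tilde A/\tilde A(-C))$ for all admissible $C>0$. This is false.

\begin{example}\label{ex-artin}
Let $Z$ be the dihedral quotient singularity whose minimal resolution consists of two intersecting curves $E_1,E_2$ with $b_1=2$ and $b_2=3$, two $(-2)$-curves $F_1,F_2$ meeting $E_1$, and a $(-2)$-curve $F_3$ meeting $E_2$. Choose germs $E_0,E_3$ transverse to $E_1,E_2$ at general points. The Artin--Mumford sequence on this resolution (cf.\ \cite{Art87}) gives a class of order $3$ which ramifies exactly on the chain $E_0,\dots,E_3$. Let $A$ be a maximal order in that class. For $C=(x_1E_1+x_2E_2)/3+\sum y_jF_j$, expansion gives
\begin{align*}
\tfrac92Q(C)={}&\bigl(x_2-\tfrac12x_1\bigr)^2+\sum_{j=1}^2\Bigl(\tfrac38(x_1-4y_j)^2+3y_j(y_j-1)\Bigr)\\
&+\tfrac12(x_2-3y_3)(x_2-3y_3-1)+\tfrac92y_3(y_3-1).
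\end{align*}
Every term is nonnegative on integers. If all of them vanish, then $x=(4y_1,2y_1)$ with $y_1=y_2\in\{0,1\}$, and $x_2-3y_3\in\{0,1\}$. This forces $C=0$. So $Q$ is positive on nonzero admissible divisors. The resolution is minimal, so by the proof of Proposition \ref{numerical} the same holds on every resolution. However, $\gamma_1(m)=2m$ and $\gamma_2(m)=m$ for $m\le3$, whence $\Psi(4,2)=13-12-1=0$. Thus $A$ is not rational.
\end{example}

In the next three subsections $Z$ is rational, $X$ is good, and we are in case (b) of Lemma \ref{chain}.

\subsection{The unramified curves}

Let $\pi:X\to Y$ be the contraction of $T$. Since $H^1(\OO_Y)=0$, the curves $\pi(E_i)$ for $1\le i\le s$ have arithmetic genus zero, so they are smooth. Let $y$ be the image of a connected component of $T_i$, and put $X_y=X\times_Y\Spec\hat\OO_{Y,y}$. This is a resolution of a rational singularity. The curve $E_i$ pulls back to a germ $E=\Spec k[[w]]$, with closed point $p$. By smoothness, $\hat\OO_{Y,y}\to k[[w]]$ is surjective.

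We work on $X_y$, and write $C_q$, $c(q)$ and $\gamma(m)$ for the contributions of this component to $C_{i,q}$, $c_i(q)$ and $\gamma_i(m)$. Put $h(q)=h^1(X_y,\OO(-qE))$. The line bundle $L_q=\OO(-qE-C_q)$ is nef, so it is globally generated and has $H^1=0$.

\begin{lemma}\label{trees}
\begin{enumerate}
\item $h(0)=h(1)=0$ and $h(q+1)=h(q)+c(q)$.
\item $\chi(\OO_C(-qE))\ge-h(q)$ for every effective divisor $C$ over $y$, with equality for $C=C_q$.
\item For $l\ge0$, the restriction to $E$ of any section of $L_q^l(-E)$ vanishes at $p$ to order at least $c(q+1)-c(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a function vanishes to order at least $q$ along $E$, then the part of its divisor over $y$ satisfies the inequalities which define $C_q$. Hence $H^0(\OO(-qE))=H^0(L_q)$. The image of this module in $\OO_E(-qE)$ is a $k[[w]]$-submodule. It has colength $EC_q=c(q)$, because $L_q$ is globally generated. This gives (1).

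The inequality in (2) holds because $H^1$ is right exact. The equality follows from the sequence $0\to L_q\to\OO(-qE)\to\OO_{C_q}(-qE)\to0$.

For (3), let $G=C_{q+1}-C_q\ge0$. By (1) and (2), the restrictions of $\OO(-(q+1)E)$ to $C_q$ and to $C_{q+1}$ both have Euler characteristic $-h(q+1)$. Hence $\chi(L_q(-E)|_G)=0$, that is,
\[ L_qG+\chi(\OO_G(-E))=0. \]
Both terms are nonnegative, so both vanish. Therefore $\chi(L_q^l(-E)|_G)=0$ for all $l\ge0$. This sheaf is a quotient of a sum of copies of $\OO(-E)$, so it has no $H^1$, and consequently no $H^0$. Thus every section of $L_q^l(-E)$ vanishes on $G$, and $GE=c(q+1)-c(q)$.
\end{proof}

\subsection{Bounding $R^1\pi_*$}

We need a fact about lattices.

\begin{lemma}\label{lattice}
Let $\Lambda=M_N(k[[w]])^e$, and let $M\subset\Lambda$ be a $k[[w]]$-submodule of finite colength. Then some $g\in M$ satisfies $\len(\Lambda/g\Lambda)\le\len(\Lambda/M)$.
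\end{lemma}

\begin{proof}
View $\Lambda$ as a ring of block diagonal matrices, and choose $g\in M$ whose determinant has least valuation. For $a\in g^{-1}M$ and $t\in k$ we have $\det(t-a)=\det(tg-ga)/\det g\in k[[w]]$. So the characteristic polynomial of $a$ has coefficients in $k[[w]]$, and in particular $\tr a^2\in k[[w]]$. By polarisation, the trace form is integral on $g^{-1}M$. It is unimodular on $\Lambda$, so its discriminant on $g^{-1}M$ has valuation $2\len(\Lambda/M)-2\len(\Lambda/g\Lambda)$. This number is therefore nonnegative.
\end{proof}

The following bound holds for all maximal orders of class $\alpha$ at once.

\begin{proposition}\label{bound}
Let $\cB$ be a maximal order on $X$ of class $\alpha$ and degree $eN$, and let $\cB_m$ be the pullback of $\cB(-mE_i/e)$ to $X_y$. Then, for all $m\ge0$,
\[ h^1(X_y,\cB_m)\ge N^2\sum_{j=0}^{m-1}\gamma(j). \]
\end{proposition}

\begin{proof}
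Write $m=qe+r$ with $0\le r<e$, and put $L=L_q$ and $\kappa=c(q+1)-c(q)$. Summing the formula for $\gamma$ and using Lemma \ref{trees}(1), we get
\[ \sum_{j<m}\gamma(j)=e^2h(q)+\Bigl(\binom e2+er\Bigr)c(q)+\binom r2\kappa. \]
By Lemmas \ref{adj} and \ref{trees}(2),
\begin{align*}
\chi(\cB_m|_{C_q})&=e^2N^2\Bigl(\chi(\OO_{C_q})-\frac{e-1}{2e}c(q)-\frac me c(q)\Bigr)\\
&=-N^2\Bigl(e^2h(q)+\Bigl(\binom e2+er\Bigr)c(q)\Bigr).
\end{align*}
The sequence $0\to\cB_r\otimes L\to\cB_m\to\cB_m|_{C_q}\to0$ gives $h^1(\cB_m)\ge h^1(\cB_r\otimes L)-\chi(\cB_m|_{C_q})$. So it remains to show that
\begin{equation}\label{remain} h^1(\cB_r\otimes L)\ge\binom r2\kappa N^2. \end{equation}

By (F1) at $p$, the graded ring $\bigoplus_j\cB_j/\cB_{j+1}$ is $\bigoplus_j\Lambda\tau^j$. Here $\Lambda=M_N(k[[w]])^e$, the element $\tau$ permutes the factors cyclically, and $\tau^e$ is a local equation of $E$. Trivialise $L$ near $p$ by a global section which does not vanish at $p$. The images of the maps
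\[ H^0(\cB_j\otimes L^l)\longrightarrow\Lambda\tau^j\qquad(l\ge1) \]
are then $k[[w]]$-submodules of finite colength, and they increase with $l$. Let $M_j$ be their union and $\ell_j$ its colength. For $l=1$ the cokernel has length $h^1(\cB_{j+1}\otimes L)-h^1(\cB_j\otimes L)$. Hence
\begin{equation}\label{sum} h^1(\cB_r\otimes L)\ge\ell_1+\dots+\ell_{r-1}. \end{equation}

We have $M_jM_{j'}\subset M_{j+j'}$. By Lemma \ref{lattice}, there is $g\tau^j\in M_j$ with $\len(\Lambda/g\Lambda)\le\ell_j$. Multiplying $M_{j'}$ by this element shows that
\begin{equation}\label{subadd} \ell_{j+j'}\le\ell_j+\ell_{j'}. \end{equation}

The reduced trace maps $\cB_e\otimes L^l=\cB_0\otimes L^l(-E)$ to $L^l(-E)$. On $\Lambda\tau^e$ it induces the sum of the $e$ matrix traces. By Lemma \ref{trees}(3), this map is divisible by $w^\kappa$ on $M_e$. For $0<j<e$ the trace pairing between $\Lambda\tau^j$ and $\Lambda\tau^{e-j}$ is perfect, of rank $eN^2$, and it is divisible by $w^\kappa$ on $M_j\times M_{e-j}$. Taking determinants, we find
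\begin{equation}\label{dual} \ell_j+\ell_{e-j}\ge\kappa eN^2. \end{equation}

Put $u_n=(\ell_1+\dots+\ell_n)/(1+\dots+n)$. Summing \eqref{subadd} over the pairs of positive integers with $j+j'=n+1$ gives $\ell_{n+1}/(n+1)\le u_n$, and hence $u_{n+1}\le u_n$. Summing \eqref{dual} gives $u_{e-1}\ge\kappa N^2$. So $u_{r-1}\ge\kappa N^2$ if $r\ge2$, and \eqref{remain} follows from \eqref{sum}. For $r\le1$ it is trivial.
\end{proof}

For a maximal order $\cB$ of class $\alpha$ and degree $eN$, and for $x\in\mathbb N^s$, put $\cB(x)=\cB(-\sum x_iE_i/e)$ and $\cI_x=\pi_*\cB(x)$. By \eqref{KE} and Lemma \ref{adj}, we have $\chi(\cB/\cB(x))=N^2\chi(\OO_{\sum x_iE_i})$. The map $\pi$ is finite on the support of this quotient. So if $R^1\pi_*\cB=0$, then
\begin{equation}\label{chiY}
\chi(\cI_0/\cI_x)=N^2\chi\bigl(\OO_{\sum x_iE_i}\bigr)-\len R^1\pi_*\cB(x)\le N^2\Psi(x),
\end{equation}
where the inequality is Proposition \ref{bound}.

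\subsection{An order attaining the bound}

\begin{lemma}\label{standard}
The division algebra of class $\alpha$ contains a maximal order $\cB$ on $X$ whose pullback to each $X_y$ is isomorphic to $\mathsf H_e(\OO,\OO(-E))$.
\end{lemma}

\begin{proof}
The division algebra has degree $e$ by (F3). Take any maximal order $\cB'$ in it. Its pullback to $X_y$ is Azumaya off $E$, and the cover of $E$ is split. By (F3) for $\hat\OO_{Y,y}$, the generic fibre of the pullback is a matrix algebra. At the generic point of $E$ the pullback is hereditary with $e$ simple modules. So, in a suitable basis, it agrees there with $\mathsf H_e(\OO,\OO(-E))$.

The two orders now differ at finitely many curves of $X_y$, none of which is $E$. We claim that each is the scheme-theoretic preimage of a curve on $X$, with the same completed local ring at the generic point. This is clear for curves over $y$. Any other curve corresponds to a prime $\mathfrak p$ of $\hat\OO_{Y,y}$ which does not contain $\mm$. As $R$ is complete, $\hat\OO_{Y,y}/\mathfrak p$ is finite over $R$, and the dense map $\OO_{Y,y}\to\hat\OO_{Y,y}/\mathfrak p$ is surjective. Thus $\mathfrak p$ is extended from a prime of $\OO_{Y,y}$ with the same residue field, which proves the claim. We obtain $\cB$ by changing $\cB'$ at these curves. Changes made for different points $y$ do not interfere.
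\end{proof}

\begin{proposition}\label{suff}
If $\Psi(\xn)>0$, then the order $\cB$ of Lemma \ref{standard} is strongly acyclic.
\end{proposition}

\begin{proof}
On $X_y$, the $(a,b)$ entry of $\cB_m$ is $\OO(-\lceil(m+a-b)/e\rceil E)$, for $0\le a,b<e$. In passing from $m$ to $m+1$, exactly one entry in row $a$ changes. It changes from $\OO(-qE)$ to $\OO(-(q+1)E)$, where $q=\lfloor(m+a)/e\rfloor$. By Lemma \ref{trees}(1), $h^1(\cB_m)=\sum_{j<m}\gamma(j)$. In particular, $R^1\pi_*\cB$ and $R^1\pi_*\cB(\eps_i)$ vanish, and \eqref{chiY} becomes $\chi(\cI_0/\cI_x)=\Psi(x)$.

Since $\cB$ has degree $e$, (F1) shows that $\cB/\cB(\eps_i)$ is the structure sheaf of the cyclic cover $\tilde E_i$ of $E_i$. This cover is connected and has two branch points, so $\tilde E_i\cong\mathbb P^1$. The vanishing of $R^1\pi_*\cB(\eps_i)$ gives $\cI_0/\cI_{\eps_i}=\OO_{\tilde E_i}$. The sheaf $\cI_x/\cI_{x+\eps_i}$ is a left module over this ring, and it has finite colength in the line bundle $\cB(x)/\cB(x+\eps_i)$. So it is a line bundle, and \eqref{step} shows that
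\[ \cI_x/\cI_{x+\eps_i}\cong\OO_{\mathbb P^1}(d_i(x)). \]

Consider the path of Lemma \ref{laufer}. It starts at $\Psi(\eps_1)=1$, and each step changes $\Psi$ by $1+d_i(x)\le0$. As $\Psi(\xn)>0$, every step has $d_i(x)=-1$. Including the step from $0$ to $\eps_1$, we get a path from $0$ to $\xn$ on which every step has $d_i(x)\ge-1$. By Lemma \ref{laufer}, its translates by multiples of $\xn$ have the same property. Hence $H^1(\cI_0/\cI_x)=0$ for every multiple $x$ of $\xn$. For a large multiple, the image of $\cI_x$ in $\cI_0/\mm\cI_0$ has finite support. So
\[ H^1(\cI_0)\otimes_Rk=H^1(\cI_0/\mm\cI_0)=0. \]
Nakayama's lemma and the Leray sequence now give $H^1(X,\cB)=0$.

To prove that $H^0(\cB)$ is reflexive, we must extend a section $b$ given on the complement of the exceptional locus. Such sections form a finite $R$-algebra, so $b$ is integral over $R$. The ring $\cB_{E_i}$ is local with principal radical, so it is a valuation ring of the division algebra, and it contains $b$. Thus $b$ is regular off $T$. On $X_y$ its matrix entries are functions on the punctured spectrum of $\hat\OO_{Y,y}$, and those below the diagonal vanish on $E$. They extend by normality.
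\end{proof}

\subsection{Orders which are not maximal}\label{flags}

Let $\tilde A$ be a resolution of $A$ on $X$. Assume that $X$ has exceptional curves, and that these and the ramification curves of $\tilde A$ have simple normal crossings. Then $X$ is good for $\alpha$. Suppose that $\cB$ is a strongly acyclic maximal order of class $\alpha$ on $X$, and put $B=H^0(\cB)$.

Let $D_1,\dots,D_t$ be the curves at which $\tilde A$ is not maximal. They are non-exceptional and pairwise disjoint. Let $n_j$ be the number of simple $\tilde A_{D_j}$-modules. By (F1), the quotient of $\cB$ by its radical along $D_j$ is a matrix algebra $M_{m_j}(O_j)$, where $O_j$ is a complete discrete valuation ring finite over $R$.

Fix $N\ge1$. By a \emph{flag} $\cF$ we mean a choice, for each $j$, of a filtration of $O_j^{m_jN}$ by direct summands with $n_j$ nonzero quotients. It is \emph{balanced} if for each $j$ these quotients have equal ranks. Let $\mathfrak p_j\subset\mathfrak g_j=M_{m_jN}(O_j)$ be the stabiliser of the $j$-th filtration, and define an order $\cB^\cF$ by
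\[ 0\longrightarrow\cB^\cF\longrightarrow M_N(\cB)\longrightarrow\bigoplus_j\mathfrak g_j/\mathfrak p_j\longrightarrow0. \]
The last term has no nonzero submodule of finite length. So both $\cB^\cF$ and $H^0(\cB^\cF)$ are reflexive. At $D_j$ the order $\cB^\cF$ is hereditary with $n_j$ simple modules (\cite{Rei75}, \S39), so it is Morita equivalent to $\tilde A$ by Lemma \ref{morita}. If $\cF$ is balanced, then the radical at $D_j$ is principal, and $\cB^\cF$ is terminal with the ramification data of $\tilde A$. Finally, $\cB^\cF$ is acyclic if and only if the map
\[ \rho_\cF:M_N(B)\longrightarrow\bigoplus_j\mathfrak g_j/\mathfrak p_j \]
is surjective.

\begin{lemma}\label{small}
For some $N$ there is a flag $\cF$ such that $\rho_\cF$ is surjective.
\end{lemma}

\begin{proof}
Let $U=\bigoplus_j(O_j^{m_j})^{n_j-1}$, and choose $v\in U^N$ whose entries generate $U$ over $R$. Then $M_N(R)v=U^N$. Regard $v$ as a collection of vectors $v_{j,1},\dots,v_{j,n_j-1}$ in $O_j^{m_jN}$. An element of $M_N(R)$ can send these vectors to arbitrarily prescribed ones, for all $j$ at once. In particular, for each $j$ they form part of a basis, and the spans of their initial segments define a flag. A matrix which kills them lies in $\mathfrak p_j$. So $\rho_\cF$ is already surjective on $M_N(R)$.
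\end{proof}

These constructions pass to an arbitrary resolution of $A$, say with centre $X_0$. Choose a sequence of blowups $\beta:X\to X_0$ with $X$ as above. If $\cB^\cF$ is acyclic, then so is $(\beta_*\cB^\cF)^{**}$. The global sections of the latter lie between $H^0(\cB^\cF)$ and its reflexive hull, so they are unchanged. Its localisations at curves are those of $\cB^\cF$. Hence it is Morita equivalent to the given resolution by Lemma \ref{morita}, and it is terminal if $\cF$ is balanced.

\subsection{Proof of Theorem \ref{main}}

Suppose that $\alpha$ is rational, and let $X$ be any good resolution. By Proposition \ref{indep}, it carries an acyclic maximal order $\cB$. The reduced trace makes $\OO_X$ a direct summand of $\cB$, so $Z$ is rational. Every nonzero quotient ring of $\cB$ with exceptional support has positive Euler characteristic, so Lemma \ref{adj} excludes case (c) of Lemma \ref{chain}. In case (b), the Leray sequence gives $R^1\pi_*\cB=0$ and $H^1(\cI_0)=0$. Hence $\chi(\cI_0/\cI_x)>0$ for $x\ne0$, and $\Psi(x)>0$ by \eqref{chiY}. Thus (4), and with it (5), holds on every good resolution.

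Conversely, if (5) holds on a good resolution $X$, then $X$ carries a strongly acyclic maximal order of class $\alpha$. This is $\OO_X$ if $\alpha=0$, and it is given by Proposition \ref{suff} otherwise. So each of (4) and (5), on any one good resolution, is equivalent to the rationality of $\alpha$. When they hold, Section \ref{flags} gives (2).

Clearly (2) implies (1). By Proposition \ref{indep}, either (1) or a tilting bundle on one resolution implies that $\alpha$ is rational. It remains to construct a tilting bundle over the order $\cB$ of (2), which we do as in \cite{VdB04}, \S3.2. Let $L$ be an ample, globally generated line bundle. A set of generators of the $R$-module $\Ext^1(\cB\otimes L,\cB)$ defines an extension
\[ 0\longrightarrow\cB^r\longrightarrow P\longrightarrow\cB\otimes L\longrightarrow0 \]
with $\Ext^1(P,\cB)=0$. Since $\cB$ is acyclic, $P$ is globally generated. So $\cB\oplus P$ is a quotient of a free $\cB$-module. The functor $\Ext^1(\cB\oplus P,-)$ is right exact and kills $\cB$, so it kills $\cB\oplus P$. Two general sections generate $L$, and their Koszul complex shows that $\cB\oplus P$ generates every $\cB\otimes L^j$. Thus $\cB\oplus P$ is a tilting bundle. \qed

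\section{Log terminal implies rational}\label{s-lt}

We prove the following two results.

\begin{theorem}\label{lc}
A log canonical order is rational if and only if its centre is a rational singularity and its Brauer class has at most two branches.
\end{theorem}

\begin{theorem}\label{lt}
Let $A$ be a log terminal order and $(\sigma,\tilde A)$ any resolution. Then there is a normal order $B$ on $Z$, with the Brauer class and ramification data of $A$, and a resolution $(\sigma,\tilde B)$ of $B$, such that $\tilde B$ is Morita equivalent to $\tilde A$ and
\[ \mathbf R\sigma_*\tilde B=B,\qquad\mathbf R\sigma_*\omega_{\tilde B}=\omega_B. \]
\end{theorem}

On a common resolution, the canonical divisor of $A$ exceeds that of a maximal order of class $\alpha$ by an effective divisor with no exceptional components. By the negativity lemma, if $A$ is log canonical or log terminal, then so is the maximal order.

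\subsection{Proof of Theorem \ref{lc}}

The conditions are necessary by Theorem \ref{main}. For the converse, we may assume that $A$ is maximal and that we are in case (b) of Lemma \ref{chain}. By (F2) and (F4), contracting a $(-1)$-curve in $T$ leaves the resolution good. So we may assume that $K_XF\ge0$ for all curves $F\subset T$.

For rational $t\ge0$, let $\Gamma_i(t)$ be the $\mathbb Q$-divisor on $T_i$ such that
\[ \bigl(K_X+(t+1)E_i+\Gamma_i(t)\bigr)F=0\qquad\text{for all }F\subset T_i. \]
It is effective, and it is an affine function of $t$. We claim that
\begin{equation}\label{different} \gamma_i(m)\le e\,E_i\Gamma_i(m/e). \end{equation}
By linear interpolation, it suffices to prove that $c_i(q)\le E_i\Gamma_i(q)$, and we may do so on each $X_y$ separately. Using Lemma \ref{trees}(2), choose a minimal effective divisor $C$ with $\chi(\OO_C(-(q+1)E))=-h(q+1)$. Then
\[ -h(q)\le\chi(\OO_C(-qE))=-h(q+1)+EC, \]
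so $c(q)\le EC$. Removing a component $F$ from $C$ strictly increases the Euler characteristic. This says that $((q+1)E+C-F)F\ge2$, or equivalently that $(K_X+(q+1)E+C)F\ge0$. The last inequality is clear for the other curves $F$ over $y$. So $C\le\Gamma_i(q)$ by the negativity lemma, and \eqref{different} follows.

Suppose now that $x\ne0$ is minimal with $\Psi(x)\le0$. If all $x_i\le1$, then $\Psi(x)$ is the number of connected components of $\sum x_iE_i$, which is positive. So some $x_i\ge2$. By minimality and \eqref{step}, we have $d_i(x-\eps_i)\le-2$ whenever $x_i>0$. Put
\[ C=\sum_{x_i>0}\Bigl(\frac{x_i}eE_i+\Gamma_i\Bigl(\frac{x_i-1}e\Bigr)\Bigr),\qquad \Sigma=\bigcup_{x_i>0}(E_i\cup T_i). \]
Suppose that $x_i>0$. Then $(K+C)F=0$ for $F\subset T_i$, by the definition of $\Gamma_i$. Also, \eqref{KE} and \eqref{different} give
\[ e(K+C)E_i\ge b_i-2-b_ix_i+x_{i-1}+x_{i+1}+\gamma_i(x_i-1)=-2-d_i(x-\eps_i)\ge0. \]
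An exceptional curve $G$ which meets $\Sigma$ without lying in it belongs to the chain. For such a curve, $KG\ge-1/e$ by \eqref{KE}, while $CG\ge1/e$.

Consequently, an exceptional curve on which $K+C$ is negative is disjoint from $\Sigma$, and it is $K$-negative. Contract it by (F2). This changes nothing near $\Sigma$. The remaining exceptional curves of the chain are still smooth and rational, with two ramified neighbours of index $e$, so \eqref{KE} still holds. We may therefore repeat the argument until $K+C$ is nef. The negativity lemma then gives $C+\sum a_EE\le0$. Hence $x_i\le-ea_{E_i}\le1$ whenever $x_i>0$, which is a contradiction. So condition (4) of Theorem \ref{main} holds. \qed

\subsection{Proof of Theorem \ref{lt}}

The centre is rational by (F5). Proposition \ref{numerical}(1), applied to a maximal order, excludes case (c) of Lemma \ref{chain}. So $\alpha$ is rational by Theorem \ref{lc}, and we are in the situation of Section \ref{flags}, whose notation we use in this proof. Take $N$ divisible by all the $n_j$. It suffices to find a balanced flag $\cF$ with $\rho_\cF$ surjective. Indeed, $(\beta_*\cB^\cF)^{**}$ is then terminal and strongly acyclic, and it resolves the normal order $H^0(\cB^\cF)$. We use the open orbit argument familiar from Tits's proof of one direction of Gabriel's theorem.

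We first show that $GL_N(B)$ has finitely many orbits on balanced flags. Fix one such flag $\cF^0$. The order $B^0=H^0(\cB^{\cF^0})$ is normal, with the Brauer class and ramification data of $A$, so it is log terminal. For each balanced flag $\cF$,
\[ P_\cF=\{a\in M_N(B):a\cF^0\subset\cF\} \]
is a reflexive right $B^0$-module, of the same rank as $B^0$. By (F5), these modules fall into finitely many isomorphism classes.

An isomorphism $P_\cF\to P_{\cF'}$ is left multiplication by a unit $g$ of the generic fibre. At a curve of $Z$ other than the $D_j$, both modules localise to $M_N(B)$, so $g$ is a unit there. After completing at $D_j$, write $M_N(B)$ as the endomorphism ring of a lattice $W$ over the valuation ring of a division algebra. The flags $\cF^0,\cF,\cF'$ correspond to chains of sublattices $W^0_l,W_l,W'_l$ ending at $W$. The completion of $P_\cF$ consists of the maps which send each $W_l^0$ into $W_l$. Some automorphism of $W$ carries the first chain onto the second, so $P_\cF W_l^0=W_l$. The same holds for $\cF'$. Hence $gW_l=W_l'$ for all $l$, and in particular $gW=W$. As $B$ is reflexive, we conclude that $g\in GL_N(B)$ and $g\cF=\cF'$. So there are finitely many orbits.

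The balanced flags over the artinian rings $O_j/\mm O_j$ form a smooth irreducible variety over $k$, and each of them lifts to a flag over the $O_j$. Therefore the algebraic group $GL_N(B/\mm B)$ acts on this variety with finitely many orbits, and one orbit is open. Let $\cF$ lift a point of that orbit. In characteristic zero the orbit map has surjective differential, and this differential is $\rho_\cF\otimes_Rk$. By Nakayama's lemma, $\rho_\cF$ is surjective. \qed

\section{Concluding Remarks}

Rationality of an order depends only on its centre and its Brauer class, and Theorem \ref{main} reduces it to a finite computation. For rational maximal orders and for log terminal orders, the acyclic representative can be chosen normal, so in these cases the vanishing theorem implies numerical rationality.

For other orders a normal acyclic representative need not exist. For instance, a normal order of trivial class over $k[[u,v]]$, ramified with index $2$ on four lines, is rational but not numerically rational. We have not determined in general when a normal acyclic representative exists. By Section \ref{flags}, the surjectivity of $\rho_\cF$ for one balanced flag is sufficient.

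\end{document}
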